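\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{propn}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BS}{\mathbb{S}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Solving the quantization conditions of the Toda chain at every coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
\begin{quote}{\small
Kozlowski and Teschner reduced the spectral problem of the closed Toda chain to the Nekrasov--Shatashvili quantization conditions. They left open whether these conditions are solvable, whether the solutions are unique, and whether complex solutions occur. We answer the three questions for every number of particles and every positive coupling. Yang's potential is strictly convex, each set of integers gives exactly one solution, this solution is real, and the sets of distinct integers label the spectrum. We then extend the classification to every non-zero complex coupling $\rho$ with $|\arg\rho|\le\pi$. In this range the joint eigenvalues continue holomorphically, never cross, and exhaust the solutions of the Baxter equation.}
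\end{quote}

\section{Introduction}

The closed Toda chain with $N\ge2$ particles has the Hamiltonian
\begin{equation}
{\bf H}=\sum_{k=1}^N\Big(\frac{{\bf p}_k^2}{2}+\Lambda^2e^{{\bf x}_k-{\bf x}_{k+1}}\Big),\qquad {\bf x}_{N+1}={\bf x}_1 .
\end{equation}
We put $\hbar=1$, work at zero total momentum, and call $\rho=\Lambda^{2N}$ the coupling. The parameters used in \cite{KT} reduce to these by elementary changes of variables, with $\rho=(\kappa g^{2N})^\hbar\hbar^{-2N}$.

In 1980--81, Gutzwiller \cite{Gu} expressed the spectrum of short chains through the zeros $\de_1,\dots,\de_N$ of a Hill determinant. Sklyanin \cite{Sk} and Pasquier and Gaudin \cite{PG} reduced the problem for general $N$ to a Baxter equation. Kharchev and Lebedev \cite{KL} built the eigenfunctions from its solutions; they take the $\de_k$ to be real, and assume as a conjecture that they are simple. An \cite{An} showed that every eigenstate is obtained from the Baxter equation.

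In 2009, Nekrasov and Shatashvili \cite{NS} proposed that eigenstates correspond to the critical points of a potential $\CW(\de)$, defined through a nonlinear integral equation (NLIE). Kozlowski and Teschner \cite[Theorem 1]{KT} derived the resulting quantization conditions from the Baxter equation, for $\rho>0$. The remark after their theorem lists three open questions: the solvability of the conditions, the occurrence of complex solutions, and uniqueness for given integers. Their construction also assumes that the zeros of the transfer matrix eigenvalue lie in the strip $|\Im\la|<\frac12$. It solves the NLIE only when $\rho$ is small or $\de$ comes from such a polynomial. The recent work of Baerman, Ravazzini and Teschner \cite{BRT}, which identifies $\CW$ with a generating function of opers, relies on the same existence results.

Our first aim is to answer these questions and remove these restrictions for all $N$ and all $\rho>0$ (Theorem \ref{T1}). Our second aim is to drop the positivity of $\rho$, and with it self-adjointness. We show that the same integers classify the solutions of the Baxter equation for all $\rho\neq0$ with $|\arg\rho|\le\pi$ (Theorem \ref{T2}). In particular, every energy level is holomorphic in the cut $\rho$-plane.

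Several ideas are borrowed. Solving a TBA equation by monotone iteration, and Bethe equations by convexity, goes back to Yang and Yang \cite{YY}. The exponential weights in Lemma \ref{Lpencil} are those of the separated scalar product, see \cite{Sm}. Following the zeros of an eigenfunction in order to exclude level crossing is the method of Loeffel and Martin for the quartic oscillator \cite{LM}, see also \cite{EG}. Lemma \ref{Lcrit} and Proposition \ref{Pbax} are versions of results of \cite{Gu,PG,KT}. We prove them in the generality needed here.

Section \ref{S2} recalls the Baxter equation. Section \ref{S3} states the results and sketches their derivation. The proofs are in the appendices. Appendix \ref{AA} treats Gutzwiller's solutions and Appendix \ref{AB} the NLIE. Theorems \ref{T1} and \ref{T2} are proved in Appendices \ref{AC} and \ref{AD}.

\section{Separation of variables and the Baxter equation}\label{S2}

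Write
\[
\rho=e^{2\beta},\qquad \alpha=\Im\beta=\tfrac12\arg\rho ,\qquad |\alpha|<\pi .
\]
The Baxter equation of the chain is
\begin{equation}\label{BAX}
t(\la)q(\la)=e^{\beta}\big(i^Nq(\la+i)+i^{-N}q(\la-i)\big).
\end{equation}
It is to be solved under the following conditions.
\begin{itemize}
\item[(i)] $t(\la)=\prod_{k=1}^N(\la-\tau_k)=\la^N-E\la^{N-2}+\cdots$, with $\tau_k\in\C$ and $\sum\tau_k=0$.
\item[(ii)] $q\not\equiv0$ is entire, and $q(\la)=O(e^{-c|\Re\la|})$ uniformly in $|\Im\la|\le1$, for some $c>(N-2)\pi/2$.
\end{itemize}
The \emph{spectrum} $\BS(\beta)$ is the set of polynomials $t$ for which such a $q$ exists. We do not assume that $t$ is real.

For real $\beta$, Lemma \ref{Lcrit} and \eqref{stirling} show that a solution satisfying (ii) has the sharper decay required in \cite{KT}. There the bound is stated for $|\Im\la|\le\frac12$. We impose it on the wider strip, which is what is needed to estimate a Wronskian over a full period.

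For real $\beta$, separation of variables identifies $\BS(\beta)$ with the joint spectrum of the commuting Hamiltonians, and $E$ with the energy \cite{KL,An,Ko}. This identification serves only to interpret our results. The proofs concern \eqref{BAX} alone.

\section{Quantization conditions}\label{S3}

\subsection{The nonlinear integral equation and Yang's potential}

Let $\CD=\{\de\in\C^N:\ |\Im\de_k|<\frac12,\ \sum\de_k=0\}$ and $V=\CD\cap\R^N$. For $\de\in\CD$ set
\[
\vt(\la)=\prod_{k=1}^N(\la-\de_k),\qquad w(x)=\frac{\rho}{\vt(x+\frac i2)\vt(x-\frac i2)},\qquad K(x)=\frac1{\pi(1+x^2)} .
\]
The NLIE is
\begin{equation}\label{TBA}
e^{L}=1+w\,e^{K*L},
\end{equation}
for a continuous function $L$ on $\R$ that tends to $0$ at infinity. The function $Y$ of \cite{KT} is $e^{K*L}$. For $|\Im\la|<\frac12$ define
\begin{equation}\label{phi}
\vp_\de(\la)=-\beta\la+\frac1{2i}\sum_{p=1}^N\log\frac{\Gamma(1+i(\la-\de_p))}{\Gamma(1-i(\la-\de_p))}
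+\frac1{2\pi}\int_\R\frac{(\la-\mu)L(\mu)}{(\la-\mu)^2+\frac14}\,d\mu ,
\end{equation}
using the principal branch of $\log\Gamma$ for each factor. The quantization conditions of \cite{NS,KT} are
\begin{equation}\label{QC}
2\vp_\de(\de_k)=2\pi n_k+\sigma,\qquad k=1,\dots,N .
\end{equation}
Here $n\in\Z^N$ is given, and the unknowns are $\de$ and $\sigma\in\C$. The parameter $\zeta$ of \cite{KT} is $e^{i\sigma}$.

A solution of \eqref{TBA} determines a polynomial $t_\de$ through the power sums of its roots,
\begin{equation}\label{newton}
\sum_p\tau_p^k=\sum_p\de_p^k+k\int_\R\frac{d\mu}{2\pi i}\Big[(\mu+\tfrac i2)^{k-1}-(\mu-\tfrac i2)^{k-1}\Big]L(\mu),\quad 1\le k\le N .
\end{equation}
In particular $E=\frac12\sum\de_p^2+\frac1{2\pi}\int L$. (The integral in \eqref{newton} is printed with the opposite sign in \cite{KT}.)

For $\rho>0$ and $\de\in V$, Yang's potential is, up to a factor $i$ and linear terms,
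\begin{equation}\label{W}
\CW(\de)=-\beta\sum_k\de_k^2+\sum_{j,k}\varpi(\de_j-\de_k)
+\int_\R\frac{d\mu}{2\pi}\Big[\tfrac12L\,(K*L)+\mathrm{Li}_2(1-e^{L})\Big].
\end{equation}
Here $L$ is the real solution of \eqref{TBA}, and $\varpi(x)=\int_0^x\Im\log\Gamma(1+is)\,ds$.

\subsection{Positive coupling}

Let $\mathcal N$ be the set of $n\in\Z^N$ with $n_1<\dots<n_N$, modulo a common shift of all entries. We call $\de$ self-conjugate if $\vt$ has real coefficients.

\begin{thm}\label{T1}
Let $N\ge2$ and let $\beta$ be real.
\begin{itemize}
\item[(a)] For every self-conjugate $\de\in\CD$, equation \eqref{TBA} has exactly one real solution.
\item[(b)] The Hessian of $\CW$ is positive definite everywhere on $V$. For every $n\in\Z^N$, the conditions \eqref{QC} have exactly one solution $\de(n)\in V$. It is the minimum point of $\CW-2\pi\sum n_k\de_k$, and $\de_j(n)<\de_k(n)$ if and only if $n_j<n_k$.
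\item[(c)] Let $\de\in\CD$ satisfy \eqref{QC}. Assume either that $\de$ is self-conjugate and $L$ is real, or that the $\de_k$ are distinct and $L$ is any complex solution of \eqref{TBA}. Then $\de$ is real.
\item[(d)] The map $n\mapsto t_n:=t_{\de(n)}$ is a bijection from $\mathcal N$ onto $\BS(\beta)$. The zeros of $t_nq$ are real and simple. Exactly $n_{k+1}-n_k-1$ zeros of $q$ lie between the $k$-th and the $(k+1)$-th zero of $t_n$.
\end{itemize}
\end{thm}

\begin{rem}
If two of the $n_k$ coincide, \eqref{QC} is still solvable, but $t_{\de(n)}$ is not in the spectrum. The ``if'' part of \cite[Theorem 1]{KT} should therefore be read for distinct integers.
\end{rem}

At strong coupling the first two terms of \eqref{W} are not convex. The proof of (b) regroups the Hessian of the full potential as $2\,\mathrm{diag}\,\vp_\de'(\de_k)$ plus a remainder. The first part is positive by the maximum principle, and the remainder is non-negative by the Cauchy--Schwarz inequality. For (d), we show that the product of $q$, $\vt$ and one of Gutzwiller's solutions has positive imaginary part in the upper half-plane. This gives the absence of zeros that is needed to derive \eqref{TBA}.

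\subsection{Complex coupling}

\begin{thm}\label{T2}
Let $N\ge2$. For each $n\in\mathcal N$, the coefficients of $t_n$ extend holomorphically in $\beta$ to a neighbourhood of the closed strip $|\Im\beta|\le\pi/2$. For every $\beta$ in this strip, the polynomials $t_n(\beta)$ are pairwise distinct, and
\[
\BS(\beta)=\{t_n(\beta):\ n\in\mathcal N\}.
\]
For $0<\Im\beta\le\pi/2$, the zeros of $t_nq$ are simple, and they can be numbered so that their real parts and their imaginary parts both increase strictly. In this order, exactly $n_{k+1}-n_k-1$ zeros of $q$ lie between the $k$-th and the $(k+1)$-th zero of $t_n$.
\end{thm}

The closed strip covers every $\rho\in\C\setminus\{0\}$, including both sides of the negative axis. The key to the proof is the identity \eqref{E2}. It writes $\frac12\arg\rho$ as a sum of non-negative angles, one for each zero of $tq$. Together with the Bethe equations for these zeros, it keeps the difference of two consecutive zeros inside the first quadrant.

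\begin{rem}
For non-real $\rho$, the polynomial $t_n$ is obtained from the solution of \eqref{QC} by analytic continuation. We do not claim that it is still described by \eqref{TBA} on the real contour. We also do not determine what happens on the further sheets $|\arg\rho|>\pi$.
\end{rem}

\appendix

\section{Properties of Gutzwiller's solutions}\label{AA}

In this appendix $|\alpha|<\pi$ and $t$ is any polynomial as in (i). Estimates are locally uniform in $(\beta,t)$. We write $f^*(\la)=\overline{f(\bar\la)}$.

\subsection{Analytic properties}

Up to a common exponential factor, Gutzwiller's solutions are
\begin{equation}\label{AB0}
A(\la)=\frac{e^{-i\beta\la}K_+(\la)}{\prod_k\Gamma(1-i(\la-\tau_k))},\qquad
B(\la)=\frac{e^{i\beta\la}K_-(\la)}{\prod_k\Gamma(1+i(\la-\tau_k))}.
\end{equation}
The half-infinite determinants $K_\pm$ have the expansion
\[
K_\pm(\la)=\sum_I\prod_{m\in I}\frac{-\rho}{t(\la\pm im)\,t(\la\pm i(m+1))},
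\]
where $I$ runs over the finite subsets of $\{1,2,\dots\}$ with no two consecutive elements. Each factor $1/t(\la\pm im)$ occurs at most once in a term. Hence $A$ and $B$ are entire in $\la$ and holomorphic in $(\beta,t)$. Separating the terms with $1\in I$ shows that $f=A$ and $f=B$ solve
\begin{equation}\label{BAX2}
t(\la)f(\la)=e^\beta\big(i^{-N}f(\la+i)+i^Nf(\la-i)\big).
\end{equation}

Put $d(\la)=\min_k|\Re(\la-\tau_k)|$. The bound
\[
|K_\pm(\la)-1|\le\exp\Big(|\rho|\sum_{m\ge1}|t(\la\pm im)|^{-2}\Big)-1
\]
has two consequences. First, $K_\pm\to1$ as $\la\to\infty$ in any half-plane $\pm\Im\la\ge-C$. Second, $K_\pm\to1$ as $d(\la)\to\infty$, uniformly in $\Im\la$ and in \emph{all} $t$. By Stirling's formula, for $\la=x+iy$ with $y$ bounded and $|x|$ large,
\begin{equation}\label{stirling}
|A|\asymp|x|^{-N(\frac12+y)}e^{\frac{N\pi}2|x|+\alpha x},\qquad
|B|\asymp|x|^{-N(\frac12-y)}e^{\frac{N\pi}2|x|-\alpha x}.
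\end{equation}

The Wronskian $[f,h](\la)=f(\la)h(\la+i)-f(\la+i)h(\la)$ of two solutions of \eqref{BAX2} is multiplied by $(-1)^N$ under $\la\to\la+i$. Its asymptotics as $x\to\pm\infty$ then give
\begin{equation}\label{wron}
[A,B]=e^{-\beta}(i/\pi)^NS,\qquad S(\la)=\prod_{k=1}^N\sinh\pi(\la-\de_k),\qquad\sum_k\de_k=0 .
\end{equation}
This defines the zeros $\de_k$ of the Hill determinant modulo $i\Z$.

\begin{lem}\label{Lcrit}
One has $t\in\BS(\beta)$ if and only if $(A-\zeta B)/S$ is entire for some $\zeta\in\C$. In that case $\zeta$ is unique and non-zero, $q$ is a multiple of $(A-\zeta B)/S$, and
\begin{equation}\label{qA}
q(\la+i)A(\la)-(-1)^Nq(\la)A(\la+i)=C_A
\end{equation}
for a constant $C_A\ne0$. Moreover, if $(A-\zeta B)/S$ is regular at a point $z$ with $B(z)\neq0$, it is regular on $z+i\Z$.
\end{lem}

\begin{proof}
Let $q$ satisfy \eqref{BAX} and (ii). Let $C_A$ be the left side of \eqref{qA}, and define $C_B$ likewise. These functions are entire and $i$-periodic. By (ii) and \eqref{stirling} they are $o(e^{2\pi|x|})$ on a period strip, so they are constant. Also
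\[
C_AB-C_BA=(-1)^Nq\,[A,B].
\]
Neither $A/S$ nor $B/S$ is entire, because $A$ has no zeros with $\Im\la$ large and $B$ has none with $-\Im\la$ large. Hence $C_A,C_B\ne0$, and $\zeta$ is unique and non-zero. Conversely, an entire $(A-\zeta B)/S$ solves \eqref{BAX}, and it satisfies (ii) by \eqref{stirling}.

For the last claim put $f=A-\zeta B$. Since $[f,B]$ is a multiple of $S$, the function $f(\la+i)/S(\la)$ is regular at $z$. Now iterate \eqref{BAX2}.
\end{proof}

Let $\Sigma$ be the set of triples $(\beta,t,\zeta)$ with $|\alpha|<\pi$ for which $q=(A-\zeta B)/S$ is entire. It is closed, and $q$ depends continuously on the point of $\Sigma$.

\begin{lem}\label{Lhalf}
On $\Sigma$, the function $G=qA$ satisfies
\[
G(\la)=O\big((1+|\la|)^{-N}e^{2|\alpha||\Re\la|}\big)\qquad\text{for }\Im\la\ge0 .
\]
The function $q$ has order at most one. Its zeros in any vertical strip lie in a bounded set, locally uniformly on $\Sigma$.
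\end{lem}

\begin{proof}
For $0\le\Im\la\le1$ the bound follows from \eqref{stirling}. For large $\la$ in the upper half-plane, $r(\la)=A(\la+i)/A(\la)$ is non-zero and $O(|\la|^{-N})$. By \eqref{qA},
\[
G(\la+i)=r(\la)\big(C_A+(-1)^Nr(\la)G(\la)\big).
\]
Induction along vertical lines gives the bound. The same formula then gives $G(\la+i)\neq0$ when $\Re\la$ is bounded and $\Im\la$ is large. For large $\la$ in the upper half-plane we have $1/|A|\le e^{C|\la|\log|\la|}$, which bounds $q=G/A$ there. The lower half-plane follows from the symmetry $\la\to-\la$, $t(\la)\to(-1)^Nt(-\la)$, which exchanges $A$ and $B$.
\end{proof}

\subsection{Distant zeros}

\begin{lem}\label{Lfar}
(a) Let $\beta$ range over a compact set. There is an $R$, independent of $t$ and $\zeta\ne0$, with the following property. On each component of $\{d(\la)>R\}$, the functions $A,B$ do not vanish, and $\vp=\frac1{2i}\log(A/B)$ satisfies $\Re\vp'\ge1$. The zeros of $A-\zeta B$ in such a component are simple and have distinct real parts. A component of width $\ell$ contains at least $\ell/\pi-1$ of them.

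(b) Near any point of $\Sigma$, the zeros of $q$ outside a fixed disc are simple and depend continuously on the point. Number them by increasing real part, with $j\to\pm\infty$ on the two sides. Then, uniformly near the point,
\begin{equation}\label{far}
|y_j|\sim\frac{\pi|j|}{N\log|j|},\qquad
\frac{\pi}{y_{j+1}-y_j}=N\log\frac{\pi|j|}{N\log|j|}-\beta+o(1).
\end{equation}
\end{lem}

\begin{proof}
(a) By Stirling's formula and the reflection formula, $(\Gamma'/\Gamma)(z)=\log z+o(1)$ uniformly as $|\Im z|\to\infty$. Together with $K_\pm\to1$, this gives
\begin{equation}\label{phiprime}
\vp'(\la)=\sum_k\log\big(\pm(\la-\tau_k)\big)-\beta+o(1)\qquad\text{as }d(\la)\to\infty ,
\end{equation}
where each sign makes the real part of $\pm(\la-\tau_k)$ positive. So for large $R$ we have $\partial_y\Im\vp=\Re\vp'\ge1$, and $\Im\vp'$ is bounded. The set $|A/B|=|\zeta|$ is therefore a graph over the whole real extent of the component. Along it $\Im\vp$ is constant and $d\Re\vp/dx=|\vp'|^2/\Re\vp'\ge1$. The zeros of $A-\zeta B$ are the points of this graph where $e^{2i\vp}=\zeta$, so consecutive values of $\vp$ at them differ by $\pi$.

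(b) By Lemma \ref{Lhalf} and symmetry it suffices to treat large positive $x=\Re\la$. There $S\neq0$, so the zeros of $q$ are those found in (a). The slope $-\Im\vp'/\Re\vp'$ of the graph tends to $0$. Hence $\arg\la\to0$ on the graph, and \eqref{phiprime} becomes $\vp'=N\log x-\beta+o(1)$. Integration gives $Nx_j\log x_j\sim\pi j$ for $x_j=\Re y_j$. Finally $y_{j+1}-y_j=\int d\vp/\vp'$ over an interval of length $\pi$.
\end{proof}

\subsection{Bounds for $t$}

\begin{lem}\label{Lpencil}
Let $t\in\BS(\beta)$, $|\chi|<\pi/2$ and $|\chi-\alpha|<\pi/2$.
\begin{itemize}
\item[(a)] One has $\Re(e^{-i\chi}E)\ge0$. All coefficients of $t$ are bounded in terms of $\Re(e^{-i\chi}E)$, locally uniformly in $\beta$.
\item[(b)] If $\alpha=0$, then $t$ has $N$ distinct real roots.
\end{itemize}
\end{lem}

\begin{proof}
Take real $r_1,\dots,r_{N-2}$. Multiply \eqref{BAX} by $q^*(x)\prod_j\sinh\pi(x-r_j)$ and integrate over $\R$. Shift the contour by $\mp i/2$ in the term containing $q(x\pm i)$, which (ii) allows. The result is
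\begin{multline*}
\int t\,|q|^2\prod_j\sinh\pi(x-r_j)\,dx\\
=-e^\beta\int\Big(|q(x+\tfrac i2)|^2+|q(x-\tfrac i2)|^2\Big)\prod_j\cosh\pi(x-r_j)\,dx .
\end{multline*}
Let $P_\chi(x)=\Re(e^{-i\chi}t(x))/\cos\chi$, a real monic polynomial of degree $N$. Since $\cos(\alpha-\chi)>0$,
\[
\int P_\chi|q|^2\prod_j\sinh\pi(x-r_j)\,dx<0\qquad\text{for all real }r_j .
\]
Suppose that $P_\chi$ changes sign fewer than $N$ times. Then it does so $N-2m$ times for some $m\ge1$. Place $N-2m$ of the $r_j$ at the sign changes and the others in equal pairs. The integrand becomes non-negative, a contradiction.

So $P_\chi$ has $N$ distinct real roots. The sum of their squares is $2\Re(e^{-i\chi}E)/\cos\chi$, which is therefore non-negative. Apply this with $\chi\pm\epsilon$ for a small $\epsilon$. The two non-negative numbers $\Re(e^{-i(\chi\pm\epsilon)}E)$ add up to $2\cos\epsilon\,\Re(e^{-i\chi}E)$. This bounds the roots of the two polynomials $P_{\chi\pm\epsilon}$, and these polynomials determine $t$. This proves (a).

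If $\alpha=0$, then $P_\chi=\Re t+\tan\chi\,\Im t$ on $\R$, and $\tan\chi$ can be any real number. Non-negativity of $\Re E+\tan\chi\,\Im E$ forces $\Im E=0$. The roots of $P_\chi$ are then bounded independently of $\chi$, so $\Im t=0$ and $t=P_0$.
\end{proof}

\section{Solutions to the nonlinear integral equation}\label{AB}

In this appendix and the next, $\beta$ is real.

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{T1}(a)]
For self-conjugate $\de\in\CD$ we have $0<w(x)\le M/(1+x^2)$ for some $M$. The map $T(L)=\log(1+we^{K*L})$ preserves order. We construct a function $\bar L>0$ with $T(\bar L)\le\bar L$, that is,
\begin{equation}\label{super}
(1-e^{-\bar L})\,e^{\bar L-K*\bar L}\ge w .
\end{equation}
Take $\bar L=ma^3/(x^2+a^2)$ with $m\ge2$ and $a\ge1$. The semigroup property of the Poisson kernel gives
\[
\bar L-K*\bar L=\frac{ma^2\,\big(a(a+1)-x^2\big)}{(x^2+a^2)\big(x^2+(a+1)^2\big)} .
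\]
This is at least $m/8$ for $|x|\le a/2$, and at least $-m/4$ everywhere. Also $1-e^{-\bar L}\ge\frac12\min(1,\bar L)$.

For $|x|\le a/2$, the left side of \eqref{super} is thus at least $\frac12e^{m/8}$. Fix $m$ so that this exceeds $M$. For $|x|\ge a/2$, the left side is at least $\frac12e^{-m/4}\min(1,ma^3/(5x^2))$. This exceeds $M/x^2$ once $a$ is large. So \eqref{super} holds.

The iterates $T^k(0)$ increase and stay below $\bar L$. Their limit solves \eqref{TBA}, and it is continuous because $K*L$ is.

Uniqueness is as in \cite{KT,FKS}. The map $s\mapsto\log(1+we^s)$ has a Lipschitz constant less than $1$ on sets bounded above, uniformly in $x$, and $\int K=1$.
\end{proof}

The same Lipschitz bound lets us apply the implicit function theorem to $K*L$ in the space of bounded continuous functions. So the real solution depends smoothly on $\de\in\R^N$. A first derivative $\dot L$ with respect to $\de$ satisfies $\dot L=O(L)$.

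\subsection{The Baxter equation from the NLIE}

Let $\de\in\CD$, and let $L$ be any complex solution of \eqref{TBA}. The equation shows that $L$ is smooth and that $L$ and $L'$ are $O(x^{-2N})$. For $\pm\Im\la>-\frac12$ define
\begin{gather*}
v_\pm(\la)=\exp\Big(\pm\frac i{2\pi}\int_\R\frac{L(\mu)\,d\mu}{\la-\mu\pm\frac i2}\Big),\\
A_\de=\frac{e^{-i\beta\la}v_+(\la)}{\prod_k\Gamma(1-i(\la-\de_k))},\qquad
B_\de=\frac{e^{i\beta\la}v_-(\la)}{\prod_k\Gamma(1+i(\la-\de_k))}.
\end{gather*}
The functions $v_\pm$ are continuous up to the boundary and tend to $1$ at infinity. The functions $A_\de$ and $B_\de$ have no zeros in their closed half-planes, and $A_\de/B_\de=e^{2i\vp_\de}$.

\begin{propn}\label{Pbax}
The functions $A_\de,B_\de$ are Gutzwiller's solutions \eqref{AB0} for the polynomial $t_\de$, and \eqref{wron} holds with the given $\de_k$. If the $\de_k$ are distinct and satisfy \eqref{QC}, then $t_\de\in\BS(\beta)$.
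\end{propn}

\begin{proof}
For real $\la$ we have $v_+(\la-\frac i2)v_-(\la+\frac i2)=e^L$ and $v_+(\la+\frac i2)v_-(\la-\frac i2)=e^{K*L}$. So \eqref{TBA} is equivalent to
\begin{equation}\label{wron2}
A_\de(\la-\tfrac i2)B_\de(\la+\tfrac i2)-A_\de(\la+\tfrac i2)B_\de(\la-\tfrac i2)
=\frac{e^{-\beta}}{\pi^N}\prod_k\cosh\pi(\la-\de_k).
\end{equation}
The factor $B_\de(\la+\frac i2)$ has no zeros for $\Im\la\le0$. Solving \eqref{wron2} for $A_\de(\la-\frac i2)$ therefore continues $A_\de$ downwards, strip by strip, to an entire function. The same holds for $B_\de$. This also shows that $v_\pm\to1$ at infinity in $\pm\Im\la\ge-1$.

Define $t$ by \eqref{BAX2} with $f=A_\de$. The right side of \eqref{wron2} is multiplied by $(-1)^N$ under $\la\to\la+i$, so $f=B_\de$ gives the same $t$. Hence $t$ has no poles in either half-plane. Explicitly,
\[
t(\la)=\vt(\la)\frac{v_+(\la-i)}{v_+(\la)}+\frac{\rho\,v_+(\la+i)}{\vt(\la+i)\,v_+(\la)},
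\]
and there is a similar formula with $v_-$. Thus $t/\vt\to1$ at infinity, and $t$ is a monic polynomial of degree $N$. Expanding $\log(t/\vt)$ to order $\la^{-N}$ as $\la\to i\infty$ gives \eqref{newton}. So $t=t_\de$.

Let $A$ be Gutzwiller's solution for $t$. The Wronskian $[A_\de,A]$ is periodic up to sign and tends to $0$ as $\Im\la\to+\infty$, so it vanishes. Then $A_\de/A$ is periodic and tends to $1$, so $A_\de=A$. Likewise $B_\de=B$, and \eqref{wron2} becomes \eqref{wron}.

Finally, \eqref{QC} says that $A-e^{i\sigma}B$ vanishes at each $\de_k$. If the $\de_k$ are distinct, they are simple zeros of $S$, and $B(\de_k)\ne0$. Lemma \ref{Lcrit} applies.
\end{proof}

\begin{lem}\label{Lmono}
Let $\de\in\CD$ be self-conjugate and $L$ real. Then $\vp_\de$ is real on $\R$, $\vp_\de'>0$ on $\R$, and $\pm\Im\vp_\de(\la)>0$ for $0<\pm\Im\la<\frac12$.
\end{lem}

\begin{proof}
Here $B_\de=A_\de^*$. The function $\Im\vp_\de=\frac12\log|B_\de/A_\de|$ is harmonic on the strip $0\le\Im\la\le\frac12$, where it is $O(\log|\la|)$ at infinity. It vanishes on $\R$. By \eqref{wron2} it is positive on the upper edge. The Phragm\'en--Lindel\"of principle makes it positive inside, and Hopf's lemma gives $\vp_\de'>0$. The lower strip follows by reflection.
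\end{proof}

\section{Solution of the quantization conditions}\label{AC}

\subsection{Convexity of Yang's potential}

\begin{proof}[Proof of Theorem \ref{T1}(b)]
Fix $\de\in V$ and a non-zero direction $\xi\in V$. A dot denotes the derivative with respect to $\de$ in this direction. Put
\[
f(\mu)=-\frac{\dot w}{w}=\sum_k\frac{2\xi_k(\de_k-\mu)}{(\de_k-\mu)^2+\frac14}.
\]
Since $e^L-1=we^{K*L}$, the derivative of $\mathrm{Li}_2(1-e^L)$ is $L(f-K*\dot L)$. As $K$ is even, the integral in \eqref{W} has derivative $\frac1{2\pi}\int Lf$. Therefore
\begin{equation}\label{grad}
\dot\CW=2\sum_k\xi_k\,\vp_\de(\de_k).
\end{equation}
So \eqref{QC} says that $\de$ is a critical point of $\CW-2\pi\sum n_k\de_k$ on $V$.

Differentiate \eqref{grad} once more, and use
\[
\Re\frac{\Gamma'}{\Gamma}(1+ix)=\int_0^\infty\Big(\frac{e^{-s}}s-\frac{\cos sx}{e^s-1}\Big)ds
\]
together with $\sum\xi_k=0$. This gives
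\begin{equation}\label{hess}
\ddot\CW=2\sum_k\xi_k^2\,\vp_\de'(\de_k)+\frac{J-X}{2\pi},
\end{equation}
where
\[
J=4\pi\int_0^\infty\frac{\big|\sum_k\xi_ke^{is\de_k}\big|^2}{e^s-1}\,ds,\qquad X=-\int f\dot L .
\]
The Fourier transforms satisfy $\hat K(s)=e^{-|s|}$ and $|\hat f(s)|=2\pi e^{-|s|/2}\big|\sum_k\xi_ke^{is\de_k}\big|$. Hence
\[
J=\frac1{2\pi}\int_\R\frac{|\hat f(s)|^2}{1-\hat K(s)}\,ds .
\]
The derivative of \eqref{TBA} is
\[
\dot L-K*\dot L+\frac{\dot L}{e^L-1}=-f .
\]
Multiply it by $\dot L$ and integrate. Since $L>0$, we get $X\ge D$, where $D=\int\dot L\,(\dot L-K*\dot L)\ge0$. The Cauchy--Schwarz inequality in Fourier space gives $X^2\le JD\le JX$. Thus $X\le J$. By \eqref{hess} and Lemma \ref{Lmono}, $\ddot\CW>0$.

Now let $\de\to\infty$ in $V$. The diameter of $\{\de_k\}$ tends to infinity, so $\sup w\to0$. By H\"older's inequality, $\int w\le\rho\int(x^2+\frac14)^{-N}dx$. Once $\sup w\le\frac12$, the iterates $T^k(0)$ stay below $\log2$, and therefore $L\le2w$. So the integral in \eqref{W} stays bounded. Since $\varpi(x)\sim\frac12x^2\log|x|$, we get $\CW(\de)/|\de|^2\to\infty$.

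It follows that $\CW-2\pi\sum n_k\de_k$ has exactly one critical point on $V$, its minimum. The statement on the ordering holds because $\vp_\de$ is strictly increasing.
\end{proof}

\subsection{Every eigenvalue comes from the NLIE}

\begin{propn}\label{Pcomp}
Let $t\in\BS(\beta)$. Then $S$ has $N$ distinct real zeros $\de_1<\dots<\de_N$, and $\de\in V$. The zeros of $qS$ on $\R$ are simple, and $q$ has no other zeros. Moreover $t=t_\de$ for the real solution of \eqref{TBA}, and \eqref{QC} holds for some $n\in\mathcal N$.
\end{propn}

\begin{proof}
By Lemma \ref{Lpencil}(b), $t$ is real. Thus $B=A^*$, and \eqref{wron} gives $S^*=S$. Then $(B-\bar\zeta A)/S$ is entire too, so $|\zeta|=1$ by the uniqueness of $\zeta$. Write $\zeta=e^{i\sigma}$ and $a=e^{-i\sigma/2}A$, and normalize $q=(a-a^*)/(2iS)$. Then $q$ is real on $\R$, and
\begin{equation}\label{imG}
\Im(qa)=q^2S\qquad\text{on }\R .
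\end{equation}

\emph{Step 1: the zeros of $S$.} By Lemma \ref{Lhalf}, $qa=O(|\la|^{-N})$ in the closed upper half-plane. Cauchy's theorem and \eqref{imG} give $\int q^2Sp\,dx=0$ for every real polynomial $p$ of degree at most $N-2$. Hence $S$ changes sign at least $N-1$ times on $\R$. It has at most $N$ real zeros, counted with multiplicity, and its signs at $\pm\infty$ are $(\pm1)^N$. So it has exactly $N$ simple real zeros. We take these as the $\de_k$ in \eqref{wron}. Their sum is real and lies in $i\Z$, so it is zero.

\emph{Step 2: the zeros of $q$.} The entire function $F=\vt qa$ is bounded in the upper half-plane. On $\R$ we have $\Im F=q^2S\vt\ge0$, and this is not identically zero. So $\Im F>0$ in the upper half-plane. By Hopf's lemma, $F'>0$ at each real zero of $F$.

Consequently $q$ and $a$ have no zeros with $\Im\la>0$, and $q$, being real, has only real zeros. The real zeros of $q\vt$, which are those of $qS$, are simple. If $a$ vanished at a real point, so would $qS=\Im a$, and $F$ would have a double zero. So $a\ne0$ on $\R$.

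\emph{Step 3: $A$ has no zeros with $\Im\la\ge-\frac12$.} Put $h=a^*/a$ and
\[
u=\Re\frac1{1-h}-\frac12=\frac{1-|h|^2}{2|1-h|^2},\qquad\text{noting that}\quad\frac1{1-h}=\frac{a}{2iqS}.
\]
By Steps 1 and 2, $u$ is harmonic for $0<\Im\la\le\frac12$. We check its sign on the boundary of this strip.
\begin{itemize}
\item On $\R$ it vanishes, except at the zeros $x$ of $qS$.
\item At such an $x$, the function $1/(1-h)$ has a simple pole. Its residue is $-i\kappa$ with $\kappa>0$, because $a(x)(qS)'(x)=F'(x)(S/\vt)(x)>0$. The pole term has negative real part above $\R$, so $\limsup u\le0$ at $x$.
\item On $\Im\la=\frac12$ we have $|h|>1$. Indeed \eqref{wron} gives
\begin{equation}\label{wron3}
|A(x-\tfrac i2)|^2-|A(x+\tfrac i2)|^2=e^{-\beta}\pi^{-N}\prod_k\cosh\pi(x-\de_k)>0 .
\end{equation}
\item For large $|\Re\la|$ we have $|h|=e^{2\Im\vp}\ge1$, by Lemma \ref{Lfar}(a).
\end{itemize}
The maximum principle on large rectangles gives $u\le0$, that is, $|h|\ge1$. So $a^*$ has no zeros in $0\le\Im\la\le\frac12$, which proves the claim.

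\emph{Step 4: the NLIE.} The function $v=e^{i\beta\la}A\prod_k\Gamma(1-i(\la-\de_k))$ is holomorphic and non-zero for $\Im\la\ge-\frac12$. It tends to $1$ at infinity there, because $\sum\de_k=\sum\tau_k$. Put $L(x)=\log|v(x-\frac i2)|^2$. Poisson's formula gives $\log|v(x+\frac i2)|^2=K*L$, and \eqref{wron3} becomes \eqref{TBA}.

The functions $v$ and $v_+$ have the same modulus and the same limit at infinity, so they are equal. Thus $A=A_\de$ and $t=t_\de$. The equations $A(\de_k)=\zeta B(\de_k)$ are \eqref{QC}. The $n_k$ increase strictly by Lemma \ref{Lmono}.
\end{proof}

\subsection{Reality and labelling of the solutions}

We need two product formulas, valid at every point of $\Sigma$. Let $x_l$ be the zeros of $q$. Define $Z$ locally by $e^{2iZ(\la)}=-(-1)^Nq(\la-i)/q(\la+i)$. Since $q$ has order at most one, Hadamard's factorization and the square of \eqref{BAX} give
\begin{equation}\label{Z}
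Z'(\la)=\sum_l\frac1{1+(\la-x_l)^2},\qquad
t(\la)^2=4\rho\,\sin^2Z(\la)\prod_l\Big(1+\frac1{(\la-x_l)^2}\Big).
\end{equation}
Where $q(\la\pm i)\ne0$, the zeros of $tq$ are those of $\sin Z$.

\begin{proof}[Proof of Theorem \ref{T1}(c) and (d)]
(c) Suppose that $\de$ is self-conjugate, $L$ is real and $\de_k\notin\R$. By Lemma \ref{Lmono}, $\Im\vp_\de$ has opposite signs at $\de_k$ and $\bar\de_k$. But \eqref{QC} makes both values equal to $\frac12\Im\sigma$, a contradiction. If instead the $\de_k$ are distinct, then $t_\de\in\BS(\beta)$ by Proposition \ref{Pbax}. By Proposition \ref{Pcomp} the $\de_k$ are real modulo $i\Z$, hence real.

(d) For $n\in\mathcal N$ the $\de_k(n)$ are distinct, so $t_n\in\BS(\beta)$. The polynomial $t_n$ determines $S$, hence $\de(n)$, hence $n$. Surjectivity is Proposition \ref{Pcomp}. That proposition also gives Remark 1, since repeated integers produce a multiple zero of $S$.

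The zeros of $t$ and $q$ are real, and $Z'>0$ on $\R$. So the zeros of $tq$ are simple, and $Z$ increases by $\pi$ from each one to the next. On $\R$ we also have $qS=|A|\sin(\vp_\de-\sigma/2)$. So $\vp_\de$ increases by $\pi$ from each zero of $qS$ to the next. In particular $q$ has $n_{k+1}-n_k-1$ zeros between $\de_k$ and $\de_{k+1}$.

It remains to show that $\tau_k$ and $\de_k$ lie between the same two consecutive zeros of $q$. This follows if $Z-\vp_\de$ has the same value at all zeros of $q$. On $\R$, this difference equals $-\arg(q(x+i)A(x))$ up to a constant. By \eqref{qA},
\[
q(x+i)A(x)=\frac{C_A}{1-m(x)},\qquad m(x)=(-1)^N\frac{q(x)A(x+i)}{q(x+i)A(x)} .
\]
We have $|q(x)|<|q(x+i)|$, because the zeros of $q$ are real. We also have $|A(x+i)|<|A(x)|$. Indeed $A(\la+\frac i2)/A(\la-\frac i2)$ is holomorphic in the upper half-plane, tends to $0$ at infinity, and has modulus less than $1$ on $\R$ by \eqref{wron3}. Hence $|m|<1$, so $1-m$ does not wind around the origin. Since $m=0$ at the zeros of $q$, the claim follows.
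\end{proof}

\section{Continuation in the coupling}\label{AD}

\subsection{The spectral curve}

\begin{lem}\label{Lcurve}
Every point of $\Sigma$ has a neighbourhood in $\Sigma$ that is a finite branched covering of a disc in the $\beta$-plane. A subset of $\Sigma$ is relatively compact if $t$ is bounded on it and $\beta$ stays in a compact part of $|\alpha|<\pi$.
\end{lem}

\begin{proof}
Fix $(\beta,t)$. From each class modulo $i\Z$ of zeros of $S$, choose a representative so far down that $B\neq0$ there. Draw small circles around these points. By Lemma \ref{Lcrit}, for nearby parameters $(A-\zeta B)/S$ is entire if and only if it is regular inside the circles. This amounts to the vanishing of $N$ contour integrals, which are holomorphic in the $N+1$ variables $(\beta,t,\zeta)$. So $\Sigma$ is an analytic set whose components all have dimension at least one. On $\Sigma$, $\zeta$ is the value of $A/B$ at a zero of $S$ inside one of the circles. It is therefore locally bounded in terms of $(\beta,t)$, which gives the second claim.

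Fix $\beta$, and choose $\chi$ as in Lemma \ref{Lpencil}. On the fibre over $\beta$, the function $\Re(e^{-i\chi}E)$ is proper and non-negative. It attains its minimum on each irreducible component of the fibre, so it is constant there by the maximum principle. Each component is thus a compact analytic subset of affine space, that is, a point. The fibres are therefore discrete. The first claim now follows from the local parametrization theorem for analytic sets \cite{Ch}.
\end{proof}

\subsection{Ordered solutions}

Complex conjugation maps $\BS(\beta)$ onto $\BS(\bar\beta)$, so we may take $\alpha\ge0$. Let $\mathcal Q$ be the open first quadrant.

Suppose that the zeros of $tq$ are simple and are numbered $y_j$, $j\in\Z$, by strictly increasing real part. Put $\varepsilon_j=1$ if $q(y_j)=0$, and $\varepsilon_j=0$ if $t(y_j)=0$. Write $\Delta_j=y_{j+1}-y_j$. For $l\ne j$, let $s_{jl}=\pm(y_j-y_l)$ be the difference with positive real part. Consider the identities
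\begin{equation}\label{E1}
\pi=\sum_l\varepsilon_l\big[\arctan(y_{j+1}-y_l)-\arctan(y_j-y_l)\big],
\end{equation}
\begin{equation}\label{E2}
\alpha=-\arg Z'(y_j)+\sum_{l\ne j}\Big[(1-\varepsilon_l)\arg s_{jl}+\frac{\varepsilon_l}2\arg\frac{s_{jl}^2}{1+s_{jl}^2}\Big],
\end{equation}
with principal branches. By \eqref{far} the series converge locally uniformly on $\Sigma$.

Both identities always hold modulo $\pi$. The right side of \eqref{E1} is $Z(y_{j+1})-Z(y_j)$. For \eqref{E2}, let $\la\to y_j$ in \eqref{Z} to obtain
\[
4\rho=Z'(y_j)^{-2}\prod_{l\ne j,\ \varepsilon_l=0}s_{jl}^2\ \prod_{l\ne j,\ \varepsilon_l=1}\frac{s_{jl}^2}{1+s_{jl}^2},
\]
and take arguments.

A point of $\Sigma$ with $\alpha>0$ is called \emph{ordered} if it admits such a numbering, all $\Delta_j$ lie in $\mathcal Q$, and \eqref{E1} and \eqref{E2} hold exactly for all $j$. At an ordered point all $s_{jl}$ lie in $\mathcal Q$. Now $\Im(1+z^2)^{-1}<0$ and $\Im\big(z^2/(1+z^2)\big)>0$ for $z\in\mathcal Q$. Hence \emph{every term on the right of \eqref{E2} is positive}.

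All points with $\alpha=0$ are also called ordered. By Appendix \ref{AC} they satisfy $\Delta_j>0$, \eqref{E1} and \eqref{E2}. A point with $\alpha<0$ is ordered if its conjugate is. The \emph{label} of an ordered point is the $n\in\mathcal N$ for which $n_{k+1}-n_k-1$ zeros of $q$ lie between the $k$-th and the $(k+1)$-th zero of $t$. For real $\beta$ this agrees with Theorem \ref{T1}(d).

\begin{propn}\label{Popen}
The set of ordered points is open in $\Sigma$, and the label is locally constant on it.
\end{propn}

\begin{proof}
Near an ordered point the $y_j$ vary continuously, by Lemma \ref{Lfar}(b) and Hurwitz's theorem. Suppose first that $\alpha>0$. By \eqref{far}, $\Delta_j\in\mathcal Q$ for large $|j|$, uniformly near the point. The finitely many other $\Delta_j$ stay in $\mathcal Q$ by continuity. On a connected neighbourhood, \eqref{E1} and \eqref{E2} persist, since they hold modulo $\pi$ and their terms are continuous.

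Now take a point over a real $\beta_0$. Nearby points over real $\beta$ have the same label, so by Theorem \ref{T1}(d) there is only one over each real $\beta$. The local covering of Lemma \ref{Lcurve} therefore has degree one. So the $y_j$ are holomorphic functions of $\beta$ on a common disc, and they are real for real $\beta$. A dot now denotes $d/d\beta$. By \eqref{far} and Cauchy's estimate,
\begin{equation}\label{deriv}
\frac d{d\beta}\frac\pi{\Delta_j}\longrightarrow-1\qquad(|j|\to\infty),
\end{equation}
uniformly on a smaller disc. In particular $\dot\Delta_j(\beta_0)>0$ for large $|j|$. We claim that this holds for all $j$.

Put $k_{jl}=\varepsilon_l/(1+(y_j-y_l)^2)$, evaluated at $\beta_0$. Differentiating \eqref{E1} term by term gives $\sum_mc_{jm}\dot\Delta_m=0$, where
\begin{gather*}
c_{jj}=\sum_{l\le j}k_{j+1,l}+\sum_{l>j}k_{jl},\\
c_{jm}=\sum_{l\le m}(k_{j+1,l}-k_{jl})\quad(m<j),\qquad
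c_{jm}=\sum_{l>m}(k_{jl}-k_{j+1,l})\quad(m>j).
\end{gather*}
The rearrangement is legitimate because $\dot\Delta_m>0$ for all but finitely many $m$. The off-diagonal entries are strictly negative. Their sums over $j$ telescope, which gives $\sum_{j\ne m}|c_{jm}|\le c_{mm}$.

Suppose that the finite set $I=\{j:\dot\Delta_j\le0\}$ is not empty. Summing the equations over $j\in I$ gives
\[
0=\sum_{m\in I}\dot\Delta_m\sum_{j\in I}c_{jm}+\sum_{m\notin I}\dot\Delta_m\sum_{j\in I}c_{jm}.
\]
The first term is non-positive and the second is negative. This contradiction proves the claim.

It follows that all $\Delta_j$ lie in $\mathcal Q$ on a small upper half-disc around $\beta_0$. For large $|j|$ this comes from integrating \eqref{deriv} vertically from the real axis. For the finitely many other $j$ it comes from $\dot\Delta_j(\beta_0)>0$. The identities \eqref{E1} and \eqref{E2} persist by continuity, and the lower half-disc follows by conjugation.
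\end{proof}

\begin{propn}\label{Pclosed}
A limit in $\Sigma$ of ordered points with $|\alpha|\le\pi/2$ is ordered.
\end{propn}

\begin{proof}
We may assume that $0<\alpha\le\pi/2$ at the limit. By Lemma \ref{Lfar}(b) and Hurwitz's theorem, we can pass to a subsequence along which the $\varepsilon_j$ are constant and the $y_j$ converge. The limits list the zeros of $tq$ with multiplicity. At the limit every $\Delta_j$ lies in $\overline{\mathcal Q}$, and by \eqref{far} $\Delta_j\in\mathcal Q$ for large $|j|$. So, for fixed $j$, we have $s_{jl}\in\mathcal Q$ for all large $|l|$.

The term of one such distant $l$ in \eqref{E2} has a positive limit. All terms of \eqref{E2} are positive along the sequence, and $\alpha\le\pi/2$. So each other term stays below a constant smaller than $\pi/2$. This has two consequences at the limit.
\begin{itemize}
\item[(1)] If $\varepsilon_j\varepsilon_l=0$, then $s_{jl}$ is zero or has positive real part. To see this, take $\varepsilon_l=0$ and use the term $\arg s_{jl}$ in the identity at $y_j$.
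\item[(2)] If $\varepsilon_j=\varepsilon_l=1$, then $s_{jl}\notin i\,(0,1)$. Otherwise $\arg\big(s_{jl}^2/(1+s_{jl}^2)\big)$ would tend to $\pi$.
\end{itemize}
Moreover, by \eqref{qA} two zeros of $q$ never differ by $i$. Thus no $s_{jl}$ equals $i$.

The function $\arctan$ extends continuously from $\mathcal Q$ to $\overline{\mathcal Q}\setminus\{i\}$, so \eqref{E1} passes to the limit. It reads
\begin{equation}\label{E1b}
\pi=\sum_l\varepsilon_l\big[\arctan(z_l+\Delta_j)-\arctan z_l\big],\qquad z_l\in\overline{\mathcal Q},
\end{equation}
with $z_l=y_j-y_l$ for $l\le j$ and $z_l=y_l-y_{j+1}$ for $l>j$. In particular $\Delta_j\neq0$.

On $\mathcal Q$ the derivative $(1+z^2)^{-1}$ of $\arctan$ has negative imaginary part. So $\Im\arctan z$ decreases strictly with $\Re z$ there, and $\Re\arctan z$ increases strictly with $\Im z$. The weak forms of these statements hold on $\overline{\mathcal Q}\setminus\{i\}$ by continuity.

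Suppose that $\Delta_j$ is real. Every term of \eqref{E1b} then has non-positive imaginary part, and the distant terms have negative imaginary part. This is impossible.

Suppose that $\Delta_j=ib$ with $b>0$. By (1), $\varepsilon_j=\varepsilon_{j+1}=1$. By (2) and $\Delta_j\ne i$, we have $b>1$. The terms $l=j$ and $l=j+1$ of \eqref{E1b} then have real part $\pi/2$ each. All other terms have non-negative real part, and the distant ones have positive real part. This is impossible too.

Hence every $\Delta_j$ lies in $\mathcal Q$. Then \eqref{E2} also passes to the limit, and the limit point is ordered.
\end{proof}

\begin{lem}\label{Lproper}
The ordered points with a given label, and with $\beta$ in a compact subset of $|\alpha|\le\pi/2$, form a compact set.
\end{lem}

\begin{proof}
Number the $\tau_k$ by increasing real part, and apply Lemma \ref{Lfar}(a) between $\Re\tau_k$ and $\Re\tau_{k+1}$. It gives at least $(\Re\tau_{k+1}-\Re\tau_k-2R)/\pi-1$ zeros of $A-\zeta B=qS$, with distinct real parts. At most $N$ of them are zeros of $S$, and at most $n_{k+1}-n_k-1$ are zeros of $q$. So the differences $\Re(\tau_{k+1}-\tau_k)$ are bounded. Since $\sum\tau_k=0$, the $\Re\tau_k$ are bounded.

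Letting $\chi\to0$ in Lemma \ref{Lpencil}(a) gives $\Re\sum\tau_k^2=2\Re E\ge0$. Hence the $\Im\tau_k$ are bounded as well. Lemma \ref{Lcurve} and Propositions \ref{Popen} and \ref{Pclosed} complete the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Let $\Omega$ be the open strip $|\alpha|<\pi/2$.

\emph{All points over $\Omega$ are ordered.} Let $\Sigma'$ be the set of points over $\Omega$ that are not ordered. By Propositions \ref{Popen} and \ref{Pclosed}, it is open and closed in the part of $\Sigma$ over $\Omega$. Define
\[
U(\beta)=\max\{-\Re E:\ (\beta,t,\zeta)\in\Sigma'\},
\]
with $U(\beta)=-\infty$ if there is no such point. By Lemma \ref{Lpencil}(a) with $\chi=0$ and Lemma \ref{Lcurve}, the maximum is attained and $U$ is upper semicontinuous.

Suppose that $U(\beta_0)>-\infty$. By Lemma \ref{Lcurve}, a branch of $\Sigma'$ through a maximizing point can be parametrized as $\beta=\beta_0+z^m$, with $E$ holomorphic in $z$. The mean value property of $\Re E$ shows that $U(\beta_0)$ is at most the mean of $U$ over every small circle around $\beta_0$. Thus $U$ is subharmonic on $\Omega$ or identically $-\infty$.

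All points over real $\beta$ are ordered, so $U=-\infty$ on the real axis. A subharmonic function on a domain that equals $-\infty$ on a segment is identically $-\infty$, because a segment is not polar \cite{Ra}. So $\Sigma'$ is empty.

\emph{There is one point for each label.} Let $\Sigma_n$ be the set of points over $\Omega$ with label $n$. It is open and closed, and by Lemma \ref{Lproper} it is proper over $\Omega$. So it is a finite branched covering of $\Omega$. By Theorem \ref{T1}(d) its fibre over every real $\beta$ is a single point. Its degree is therefore one, and $\Sigma_n$ is the graph of a holomorphic function that extends $t_n$. The sets $\Sigma_n$ are disjoint and $t$ determines $\zeta$, so the $t_n(\beta)$ are pairwise distinct. This proves the theorem in $\Omega$.

\emph{The boundary.} Let $|\Im\beta_0|=\pi/2$. By Lemma \ref{Lcurve}, every point of $\Sigma$ over $\beta_0$ is a limit of points over $\Omega$. It is therefore ordered, with some label $n$. All nearby points have the same label, so over $\Omega$ they lie on the graph $\Sigma_n$. The local covering thus has degree one. It continues $t_n$ holomorphically to a disc around $\beta_0$, and the given point is the only one with label $n$ over $\beta_0$. By Lemma \ref{Lproper}, every label occurs over $\beta_0$.

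The statement on the zeros of $t_nq$ is part of the definition of an ordered point. \qed

\end{document}
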